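\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Knowing Only the Mean: Optimal Robust Mechanisms\\ for Public Goods in Large Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much welfare is lost when $n$ independent agents finance a public good voluntarily and the planner knows only their mean valuation $\mu$. Xi and Xie showed that the relative loss can be made to vanish when the cost $c_n$ is $O(n^{1/2-\varepsilon})$, with a budget that balances beyond a distribution-dependent population size. We construct two dominant-strategy incentive compatible and ex-post individually rational mechanisms whose ex-ante budgets balance for every $n$ and every distribution with mean at most $\mu$. The first is asymptotically efficient for all $c_n=o(\sqrt n)$ whenever the variance $\sigma^2$ is positive and finite. The second attains the smallest possible asymptotic loss, constant included, at all distributions in the model of Xi and Xie at once. For a fixed cost $c$, this loss is $\frac{2\sigma}{\mu^2+\sigma^2}\frac{c}{\sqrt{n\log n}}$. We also find the exact asymptotic loss of the second-best mechanism, and the precision with which the mean has to be known.
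\end{abstract}

\section{Introduction}

This paper studies the provision of a non-excludable public good to $n$ agents with independent private valuations $V_i$. The planner must respect incentives and participation, must cover the cost $c_n$ in expectation, and knows nothing about the valuation distribution except its mean $\mu$. We find the best welfare that such a planner can achieve in a large economy, and a mechanism that achieves it.

Agents pay only when their reports might change the decision. The planner therefore raises money by accepting some risk that the good is not provided. \citet{xixie} control this risk with the \emph{adjusted mean-thresholding} (AMT) rule, whose simplest form is
\begin{equation}\label{eq:amt}
\ind\Big\{\sum V_i\ge n\mu+\alpha_n\Big\}.
\end{equation}
Their main theorem concerns densities that are bounded away from zero on a bounded interval $[0,\bar v]$. It assumes $c_n=O(n^{1/2-\varepsilon})$ and $\sqrt n\ll-\alpha_n\ll\sqrt{n\log n}$, and concludes that the mechanism is asymptotically efficient and eventually budget balanced. Three gaps remain. Costs just below $\sqrt n$ are not covered. The population size at which the budget starts to balance depends on the unknown distribution. Finally, the welfare regret ratio of these mechanisms is $n^{-o(1)}$, and the best possible rate is not identified.

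Our first contribution closes the first two gaps. We give a closed-form mechanism whose budget balances for every $n$ and all independent valuations with means at most $\mu$. It is asymptotically efficient for all $c_n=o(\sqrt n)$ and all nondegenerate distributions with mean $\mu$ and finite variance. Neither a density nor a bounded support is needed.

Our second and main contribution is the exact optimal regret. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\sigma^2$ be the variance of $V_i$. Define $\rho$ and $\lambda$ by
\[
\rho\Big(\frac{\phi(z)}{\Phi(z)}\Big)=\Phi(-z),\qquad \lambda=\frac{\mu^2+\sigma^2}{2\sigma}.
\]
We let the adjustment term in \eqref{eq:amt} depend on the dispersion of the reports. The resulting mechanism has the same budget guarantee as the first. If $c_n=O(\sqrt n)$ is bounded away from zero, then at every distribution in the model of Xi and Xie its regret ratio is
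\begin{equation}\label{eq:main}
(1+o(1))\,\rho\Big(\frac{c_n}{\lambda\sqrt n}\Big).
\end{equation}
No mechanism that balances the budget for all distributions with mean $\mu$ does better at even one of these distributions. A planner who knows the entire distribution faces the same formula, with $\lambda$ replaced by the standard deviation of the ironed virtual valuation.

Our third contribution shows that the hypotheses are needed. If the mean is known only up to an error $\delta_n$, asymptotic efficiency is possible exactly when $c_n=o(\sqrt n)$ and $c_n\delta_n\to0$. Moreover, finite variance cannot be replaced by any lower moment.

Both mechanisms use a public lottery over deterministic mechanisms. In the model of Xi and Xie, and under their criterion of eventual budget balance, a deterministic version also attains \eqref{eq:main}.

After a review of the literature, Section~\ref{sec:setup} sets up the problem, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{sec:proofs}.

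\subsection{Literature Review}

The second-best mechanism is due to \citet{guth}. \citet{mailath} show that provision vanishes in large economies if the cost is proportional to $n$. \citet{hellwig} shows that the second best is asymptotically efficient if the cost is fixed. The $\sqrt n$ scale of revenue is well known: see \citet{hellwig}, \citet{kleinberg}, and the related bounds on influence in \citet{alnajjar}. The closest work is \citet{xixie}. We take from it the model, the AMT rule, and the identity $\operatorname{Cov}(V_i,\psi(V_i))=\E V_i^2/2$ for the virtual valuation $\psi$. To our knowledge, the uniform budget guarantee, the optimal regret, and the matching lower bound are new.

Other robust approaches study different problems. \citet{brooks} allow interdependent values and arbitrary information structures. \citet{kambhampati} studies profit maximization under a lexicographic criterion. \citet{guo} obtains asymptotically optimal redistribution with efficient decisions, without the participation constraint used here.

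Several of our tools are borrowed. Attaching multipliers to moment constraints is the usual duality argument of robust design, as in \citet{carrasco}. Our multipliers are mixtures of products of the kind used in universal portfolios \citep{cover} and in testing by betting \citep{waudby}. They play the role of the solution to the equation of \citet{stein}. \citet{gopalan} connect public projects with the analysis of Boolean functions. Our Lemma~\ref{lm:level} is a version of the level-one inequality from that field, and our formula for the derivative of the provision probability resembles the Margulis--Russo formula \citep[for both, see][]{odonnell}. The lower bound uses a least favorable submodel, as in semiparametric statistics \citep[Chapter 25]{vaart}.

\section{The Provision Problem}\label{sec:setup}

\subsection{Basic setup}

There are $n\ge2$ agents with valuations $\bm V=(V_1,\dots,V_n)\in\mathbb R_+^n$. Unless stated otherwise, the valuations are iid with distribution $F$, mean $\mu>0$ and variance $\sigma^2$. A mechanism consists of a provision probability $q:\mathbb R_+^n\to[0,1]$ and payments $t_i:\mathbb R_+^n\to\mathbb R$. Agent $i$ receives $V_iq-t_i$. The good costs $c=c_n>0$, and all asymptotic statements assume $c_n=o(n)$. With $T=\sum t_i$, the budget, welfare and efficient welfare are
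\[
b=T-cq,\qquad w=q\sum V_i-T,\qquad w^*=\Big(\sum V_i-c\Big)_+ .
\]
The mechanism is \emph{budget balanced} if $\E b\ge0$.

We abbreviate dominant-strategy incentive compatibility by DSIC and ex-post individual rationality by EPIR. Their weaker interim versions are IC and IR. Any $q$ that is nondecreasing in each report is DSIC and EPIR when combined with the payments
\begin{equation}\label{eq:pay}
t_i(\bm v)=\int_0^{v_i}\big[q(\bm v)-q(x,\bm v_{-i})\big]\,dx .
\end{equation}
All the mechanisms we construct use \eqref{eq:pay}. Each can be run by drawing $\xi$ uniformly from $[0,1]$ and applying the deterministic rule $\ind\{q>\xi\}$ with its own payments \eqref{eq:pay}. DSIC and EPIR then hold for every realization of $\xi$.

Let $\D$ be the class studied by \citet{xixie}: distributions on some bounded interval $[0,\bar v]$ with a density $f$ bounded away from zero there. For $F\in\D$, the virtual valuation $\psi(v)=v-(1-F(v))/f(v)$ is bounded, and Fubini's theorem gives $\E\psi(V_i)=0$ and $\E[V_i\psi(V_i)]=\E V_i^2/2$. By \citet{myerson}, every IC and IR mechanism has nondecreasing interim provision probabilities and satisfies
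\begin{equation}\label{eq:myerson}
\E T\le\E\Big[q\sum\psi(V_i)\Big].
\end{equation}
Equality holds under \eqref{eq:pay}.

\subsection{Budget and welfare criteria}

\begin{definition}
A mechanism is \emph{$\mu$-robust} if it is DSIC and EPIR, and is budget balanced whenever $V_1,\dots,V_n$ are independent with $\E V_i\le\mu$ for all $i$.
\end{definition}

This is a requirement at a given $n$, and the valuations need not be identically distributed. It is stronger than the \emph{eventual budget balance} of \citet{xixie}, which asks that $\E b\ge0$ for all $n$ above a bound that may depend on $F$.

\begin{definition}
The \emph{regret ratio} of a mechanism is $R_n=1-\E w/\E w^*$, and its \emph{failure probability} is $p_n=1-\E q$. A sequence of mechanisms is \emph{asymptotically efficient} if $R_n\to0$.
\end{definition}

The map $z\mapsto\phi(z)/\Phi(z)$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$. We write $\zeta$ for its inverse, so that $\rho(\gamma)=\Phi(-\zeta(\gamma))$. The function $\rho$ is continuous and strictly increasing from $0$ to $1$. Since $\Phi(-z)\sim\phi(z)/z$ as $z\to\infty$,
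\begin{equation}\label{eq:rho}
\rho(\gamma)\sim\frac{\gamma}{\sqrt{2\log(1/\gamma)}}\qquad\text{as }\gamma\to0 .
\end{equation}
Here $a_n\sim a_n'$ means $a_n/a_n'\to1$. It follows that for bounded positive sequences, $\rho(\gamma_n)=O(\gamma_n)$, and $\gamma_n\sim\gamma_n'$ if and only if $\rho(\gamma_n)\sim\rho(\gamma_n')$.

The exact rates below are stated for costs that satisfy
\begin{equation}\label{eq:cost}
\inf_n c_n>0,\qquad \sup_n c_n/\sqrt n<\infty .
\end{equation}
When $c_n/\sqrt n\to\infty$ and $F\in\D$, provision vanishes under any IC, IR and budget balanced mechanism \citep[Theorem 3]{xixie}.

\section{Optimal Welfare in Large Economies}\label{sec:results}

\subsection{Benchmark with a known distribution}

Fix $F\in\D$. Let $h$ be bounded and nondecreasing, and suppose that $h(V_i)$ has mean $\mu_h$ and standard deviation $\sigma_h>0$. The AMT mechanism with transformation $h$ has decision rule $\ind\{\sum h(v_i)\ge n\mu_h+\alpha_n\}$. Put
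\[
\lambda_h=\operatorname{Cov}\big(\psi(V_i),h(V_i)\big)/\sigma_h .
\]
For $h(v)=v$, this equals $\lambda=(\mu^2+\sigma^2)/(2\sigma)$.

The ironed virtual valuation $\bar\psi$ is the $L^2(F)$ projection of $\psi$ onto the cone of nondecreasing functions. It is bounded, and $\E[(\psi-\bar\psi)h]\le0$ for nondecreasing $h$, with equality for constants and for $h=\bar\psi$. Its standard deviation $\lambda^*$ therefore satisfies $\lambda^*=\lambda_{\bar\psi}=\max_h\lambda_h\ge\lambda$.

\begin{theorem}[Known distribution]\label{thm:known}
Let $F\in\D$.
\begin{enumerate}
\item Suppose that $\lambda_h>0$ and $\alpha_n=-z_n\sigma_h\sqrt n$, where $-C\le z_n\le C\sqrt{\log n}$ for some constant $C$. Then the AMT mechanism satisfies
\[
p_n\sim\Phi(-z_n),\qquad \E T\sim\lambda_h\sqrt n\,\phi(z_n),\qquad R_n\le(1+o(1))\Phi(-z_n).
\]
\item Under \eqref{eq:cost}, every sequence of IC, IR and eventually budget balanced mechanisms has both $p_n$ and $R_n$ at least $(1-o(1))\,\rho\big(c_n/(\lambda^*\sqrt n)\big)$. AMT mechanisms with $h=\bar\psi$ attain this bound.
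\end{enumerate}
\end{theorem}

Part (i) explains the function $\rho$. The budget breaks even when revenue $\lambda_h\sqrt n\phi(z)$ equals expected cost $c_n\Phi(z)$. The failure probability at that point is $\rho(c_n/(\lambda_h\sqrt n))$.

\begin{remark}
Part (i) extends the main theorem of \citet{xixie} to all $c_n=o(\sqrt n)$, for each of their transformations $h$. Indeed, $\lambda_h>0$ by their Lemma 1, and the choice $\alpha_n=-\sqrt n\,[\log(\sqrt n/(1+c_n))]^{1/4}$ gives $\E T/c_n\to\infty$ and $R_n\to0$. Together with Lemma~\ref{lm:regret} below, part (i) also shows that their range $|\alpha_n|=o(\sqrt{n\log n})$ yields only $R_n=n^{-o(1)}$.
\end{remark}

\subsection{A robust mechanism in closed form}

A normal approximation to the budget is not uniform over all distributions with a given mean. We use an inequality that holds at every profile of reports instead.

In defining the mechanisms we measure money in units of $\mu$, so that $\mu=1$. Given a cap $K>0$ and a number $\theta>0$, let
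\begin{gather*}
u_i=\min\{v_i,K\},\qquad y_i=u_i-1,\\
\Pi(x)=\prod_j(1-xy_j),\qquad \Pi_{-i}(x)=\prod_{j\ne i}(1-xy_j),\qquad A_i=\int_0^\theta\Pi_{-i}(x)\,dx .
\end{gather*}

\begin{lemma}[Budget certificate]\label{lm:cert}
We have $\sum y_iA_i=1-\Pi(\theta)$. Moreover, let $q$ be a nondecreasing function of $\bm u$, with payments \eqref{eq:pay}. Suppose that there are a constant $c'$ and bounded functions $g_i(\bm u_{-i})\ge0$ such that
\begin{equation}\label{eq:cert}
T+\sum y_ig_i\ge c'q\qquad\text{at every profile.}
\end{equation}
Then $\E T\ge c'\,\E q$ whenever the valuations are independent with means at most $1$.
\end{lemma}

The identity suggests taking $g_i$ roughly proportional to $cqA_i$. This is not quite allowed, because $q$ depends on agent $i$'s own report. Removing that dependence creates an error, but only when agent $i$ influences the decision, and then the agent makes a payment. We design $q$ so that the payments cover the errors.

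\begin{definition}
Let $\ell=\big[\log\big(e+\sqrt n/(1+c)\big)\big]^{1/2}$, $\theta=\ell/\sqrt n$ and $K=1/(2\theta)$. The \emph{product mechanism} has decision rule
\[
q=\Big(1-2\Pi(\theta)-8c\int_0^\theta\Pi(x)\,dx\Big)_+ .
\]
\end{definition}

\begin{theorem}\label{thm:product}
The product mechanism is $\mu$-robust for every $n$ and $c$. If $c_n=o(\sqrt n)$, it is asymptotically efficient at every $F$ with mean $\mu$ and $0<\sigma^2<\infty$. Efficiency persists if the mechanism is built from an overestimate $\bar\mu_n\ge\mu$ with $\bar\mu_n-\mu=O(n^{-1/2})$.
\end{theorem}

\subsection{The optimal robust mechanism}

By Theorem~\ref{thm:known}, the break-even adjustment in \eqref{eq:amt} is $-\sigma\sqrt n\,\zeta(c/(\lambda\sqrt n))$, which involves the unknown $\sigma$. We estimate $n\sigma^2$ from the reports themselves. A report moves the estimated threshold far less than it moves the sum, so the rule remains monotone.

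\begin{definition}\label{def:samt}
Let $L=\log n$, $K=\sqrt n/L^7$, $s=KL^2$ and $\hat c=(1+3/L)c$. Define
\begin{gather*}
S=\sum y_i,\qquad Q=\sum y_i^2,\qquad B=(1-1/K)Q+K^2L^4,\\
\alpha(B)=-\sqrt B\;\zeta\Big(\frac{2\hat c\sqrt B}{B+n}\Big),\qquad W=S-\alpha(B)-KL^4 .
\end{gather*}
The \emph{self-normalized AMT mechanism} has decision rule $q=\min\{1,W_+/s\}$. Its \emph{deterministic version} has decision rule $q^\circ=\ind\{W\ge0\}$. These formulas apply when $1/n\le c\le\sqrt{nL}$ and $n\ge n_0$, where $n_0$ is an absolute constant fixed in the proof. In all other cases we use the product mechanism for $q$, and set $q^\circ=0$.
\end{definition}

The next theorem and its converse, Theorem~\ref{thm:lower}, form the main result of the paper.

\begin{theorem}\label{thm:main}
The self-normalized AMT mechanism has the following properties.
\begin{enumerate}
\item It is $\mu$-robust for every $n$ and $c$.
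\item Suppose that \eqref{eq:cost} holds. At every $F$ with mean $\mu$, $\sigma>0$ and $\E V_i^{2+\eta}<\infty$ for some $\eta>0$,
\[
R_n\le(1+o(1))\,\rho\Big(\frac{c_n}{\lambda\sqrt n}\Big),\qquad\lambda=\frac{\mu^2+\sigma^2}{2\sigma}.
\]
\item Its deterministic version is DSIC and EPIR. Under \eqref{eq:cost}, at every $F\in\D$ with mean $\mu$, this version is eventually budget balanced and obeys the same regret bound.
\end{enumerate}
\end{theorem}

\subsection{Tightness of the results}

One might hope to do better by learning $\psi$ from the reports, or by tailoring the mechanism to one favored distribution. Neither helps.

\begin{theorem}[Optimality at every distribution]\label{thm:lower}
Let $F\in\D$ have mean $\mu$, and suppose that \eqref{eq:cost} holds. Consider a sequence of DSIC and EPIR mechanisms, each of which is budget balanced under every distribution in $\D$ with mean $\mu$. Then at $F$,
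\[
R_n\ge(1-o(1))\,\rho\Big(\frac{c_n}{\lambda\sqrt n}\Big).
\]
\end{theorem}

The theorem applies in particular to $\mu$-robust mechanisms, even if they are designed with $F$ in mind. Under \eqref{eq:cost}, the optimal regret ratio at each $F\in\D$ therefore satisfies
\[
R_n\sim\frac{c_n}{\lambda\sqrt{n\log(n/c_n^2)}}\quad\text{if }c_n=o(\sqrt n),
\qquad
R_n\to\rho(\kappa/\lambda)\quad\text{if }c_n/\sqrt n\to\kappa>0 .
\]

\begin{remark}
In the first regime, knowing only the mean multiplies the second-best regret by $\lambda^*/\lambda$. This factor is one for the uniform distribution, whose virtual valuation is affine.

Nothing is lost in the worst case over $F$ either. We always have $\lambda\ge\mu$, so our mechanism has regret ratio at most $(1+o(1))\rho(c_n/(\mu\sqrt n))$. For the density proportional to $e^{-v}$ on $[0,\bar v]$, we have $\psi(v)=v-1+e^{v-\bar v}$, and $\lambda^*/\mu\to1$ as $\bar v\to\infty$. By Theorem~\ref{thm:known}, even a fully informed planner cannot replace $\mu$ in this bound by a larger constant for all $F$.
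\end{remark}

Our last result examines the knowledge of the mean and the moment condition.

\begin{theorem}[Necessity of the hypotheses]\label{thm:nec}
In parts (i) and (ii), let $F\in\D$ have mean $\mu$ and density at least $\underline f>0$ on $[0,\bar v]$.
\begin{enumerate}
\item If $\bar\mu\ge\mu$, then every $\bar\mu$-robust mechanism satisfies, at $F$,
\[
\E q\le\exp\Big(-c\,\min\Big\{\frac{\underline f}{2},\ \frac1{\bar v}\log\frac{\bar\mu}{\mu}\Big\}\Big).
\]
\item Let $\inf_nc_n>0$ and $\bar\mu_n=\mu+\delta_n$ with $\delta_n\ge0$. Some sequence of $\bar\mu_n$-robust mechanisms is asymptotically efficient at $F$ if and only if
\[
c_n=o(\sqrt n)\quad\text{and}\quad c_n\delta_n\to0 .
\]
When these conditions hold, the mechanisms need depend only on $n$, $c_n$, $\bar\mu_n$ and $\delta_n$.
\item Let $1<r<2$ and $c_n=n^a$ with $1-1/r<a<1/2$. There is a distribution with $\E V_i^r<\infty$, say of mean $\mu$, at which every sequence of $\mu$-robust mechanisms has $\liminf_n\E q=0$.
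\end{enumerate}
\end{theorem}

Letting $\bar\mu\to\infty$ in part (i) covers mechanisms that balance the budget under every prior, and hence those that do so ex post. Such DSIC and EPIR mechanisms provide the good with probability at most $e^{-c\underline f/2}$, however large the population is.

\section{Concluding Remarks}\label{sec:conclusion}

The mean valuation suffices to finance a public good with a budget guarantee that is uniform over distributions. Subject to that guarantee, a single mechanism is asymptotically optimal at every distribution in $\D$, and its regret is given by \eqref{eq:main}.

The results have limits. The constant $n_0$ in Definition~\ref{def:samt} is very large and we have not tried to reduce it, so Theorem~\ref{thm:main} identifies the asymptotic frontier without giving a practical tuning. The product mechanism involves no such constant. The lower bounds on the rate are proved for $F\in\D$. Finally, we do not know whether a deterministic mechanism can combine the uniform budget guarantee with the optimal regret.

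\appendix
\section{Technical Proofs}\label{sec:proofs}

Appendix~\ref{sec:prelim} collects three estimates, and Appendix~\ref{sec:mainproofs} proves the results of Section~\ref{sec:results}. The letter $C$ denotes a constant that may change from line to line.

\subsection{Preliminary Results}\label{sec:prelim}

\begin{lemma}[Moderate deviations]\label{lm:cramer}
Let $\xi_1,\dots,\xi_n$ be independent with $\E\xi_i=0$, $\sum\E\xi_i^2=1$ and $|\xi_i|\le\beta$. If $(1+|x|^3)\beta<1$, then
\[
\Prob\Big(\sum\xi_i<x\Big)=\Phi(x)\big[1+O\big((1+|x|^3)\beta\big)\big],
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For $x\ge0$, Proposition 4.5 of \citet{chen} states that
\[
\frac{\Prob(\sum\xi_i\ge x)}{\Phi(-x)}=1+O(1)(1+x^3)\Gamma e^{4x^3\Gamma},\qquad\Gamma=\sum\E|\xi_i|^3e^{x|\xi_i|}.
\]
Here $x\beta\le1$, so $\Gamma\le e\beta$ and $x^3\Gamma\le e$. Apply this to $(\xi_i)$ and to $(-\xi_i)$. Strict and weak inequalities can be interchanged by continuity of $\Phi$.
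\end{proof}

Since $\phi(x)/\Phi(x)\le1+|x|$, we also have
\begin{equation}\label{eq:shift}
\Phi(x+a)=\Phi(x)\big[1+O\big(|a|(1+|x|)\big)\big]\qquad\text{if }|a|(1+|x|)\le1 .
\end{equation}

\begin{lemma}[Level-one bounds]\label{lm:level}
Let $X_1,\dots,X_n$ be iid with mean zero and $|X_i|\le M$. Let $\Sigma=\sum X_i$, and let $q$ be a random variable with values in $[0,1]$.
\begin{enumerate}
\item If $\E q=p>0$, then $|\E[q\Sigma]|\le Mp\sqrt{2n\log(1/p)}$.
\item Let the law of $X_i$ depend on $n$, with $M$ fixed and $\E X_i^2\to\nu^2>0$. Let $n^{-C}\le\gamma_n\le C$. Then, uniformly over all $q$ with $\E q\ge1-\rho(\gamma_n)$,
\[
\E[q\Sigma]\le(1+o(1))\,\nu\sqrt n\,\gamma_n\,\E q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ take values in $[0,1]$ and have mean $p>0$. For $\theta>0$, Jensen's inequality under the measure $r\,d\Prob/p$ gives
\begin{equation}\label{eq:jensen}
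\pm\E[r\Sigma]\le\frac p\theta\Big(\log\frac1p+n\log\E e^{\pm\theta X_1}\Big).
\end{equation}
Hoeffding's lemma bounds the last logarithm by $\theta^2M^2/2$. Optimizing over $\theta$ proves (i).

For (ii), put $p=\rho(\gamma_n)$ and $z=\zeta(\gamma_n)$. Multiplying $q$ by a constant in $(0,1]$, we may assume that $\E q=1-p$. Let $r=1-q$ and $Z=-\Sigma/(\nu\sqrt n)$. Since $\gamma_n(1-p)=\phi(z)$, the claim becomes $\E[rZ]\le(1+o(1))\phi(z)$. By passing to subsequences, it suffices to treat two cases.

If $z\to\infty$, take $\theta=\nu^{-1}\sqrt{2\log(1/p)/n}$, which tends to zero. Then $\log\E e^{-\theta X_1}\sim\theta^2\nu^2/2$. So \eqref{eq:jensen} gives $\E[rZ]\le(1+o(1))p\sqrt{2\log(1/p)}\sim\phi(z)$.

If $z$ converges, use $\E[rZ]\le zp+\E(Z-z)_+$. By the central limit theorem and uniform integrability, $\E(Z-z)_+=\phi(z)-z\Phi(-z)+o(1)$. The claim follows because $p=\Phi(-z)$.
\end{proof}

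\begin{lemma}[Regret and failure]\label{lm:regret}
\leavevmode
\begin{enumerate}
\item If $q$ is nondecreasing with payments \eqref{eq:pay}, then $R_n\le1-\min_i\E q(0,\bm V_{-i})$.
\item If $F\in\D$, the mechanisms are budget balanced, and $p_n\ge n^{-C}$, then $R_n\ge(1-o(1))p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Agent $i$ receives $\int_0^{V_i}q(x,\bm V_{-i})\,dx\ge V_i\,q(0,\bm V_{-i})$. Hence $\E w\ge\mu\sum_i\E q(0,\bm V_{-i})$, while $\E w^*\le n\mu$.

(ii) Budget balance gives $\E w\le\E[q(\sum V_i-c_n)]$. Therefore, by Lemma~\ref{lm:level}(i),
\[
\E w^*-\E w\ge\E\Big[(1-q)\Big(\sum V_i-c_n\Big)\Big]\ge(n\mu-c_n)p_n-Cp_n\sqrt{n\log n}.
\]
Divide by $\E w^*\le n\mu$.
\end{proof}

\subsection{Proofs of Results in the Main Text}\label{sec:mainproofs}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
(i) Let $Y_i=(h(V_i)-\mu_h)/\sigma_h$ and $Z=\sum Y_i/\sqrt n$, so that $q=\ind\{Z\ge-z_n\}$. Lemma~\ref{lm:cramer} gives $p_n\sim\Phi(-z_n)$. Setting one report to zero changes $Z$ by $O(n^{-1/2})$. The regret bound thus follows from Lemma~\ref{lm:regret}(i), Lemma~\ref{lm:cramer} and \eqref{eq:shift}.

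For the revenue, note that $\E[qZ]=\E[-Z\ind\{Z<-z_n\}]$. Along a subsequence with $z_n\to\infty$, this is at least $z_np_n\sim\phi(z_n)$. Along a subsequence on which $z_n$ converges, it is $\phi(z_n)+o(1)$ by the central limit theorem. Hence $\E[qZ]\ge(1-o(1))\phi(z_n)$.

Write $\psi(V_i)=\lambda_hY_i+e_i$, where $e_i$ is bounded, has mean zero, and is uncorrelated with $Y_i$. Put $\gamma_n=\rho^{-1}(p_n)$, so that $\gamma_n\E q\sim\phi(z_n)$. For fixed $\kappa\in\mathbb R$, Lemma~\ref{lm:level}(ii) applied to $Y_i+\kappa e_i$ gives
\[
\E[qZ]+\frac{\kappa}{\sqrt n}\,\E\Big[q\sum e_i\Big]\le(1+o(1))\sqrt{1+\kappa^2\E e_1^2}\;\phi(z_n).
\]
Taking $\kappa=0$ shows that $\E[qZ]\sim\phi(z_n)$. It follows that
\[
\limsup_n\frac{\kappa\,\E[q\sum e_i]}{\sqrt n\,\phi(z_n)}\le\frac{\kappa^2\E e_1^2}{2}.
\]
Dividing by $|\kappa|$ and letting $\kappa\to0$ from both sides gives $\E[q\sum e_i]=o(\sqrt n\phi(z_n))$. Equality in \eqref{eq:myerson} now yields the revenue formula.

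(ii) Let $\gamma_n=c_n/(\lambda^*\sqrt n)$ and fix $\varepsilon\in(0,1)$. Interim provision probabilities are nondecreasing, so \eqref{eq:myerson} and the projection property give $\E T\le\E[q\sum\bar\psi(V_i)]$. Suppose that $p_n\le\rho((1-\varepsilon)\gamma_n)$ for infinitely many $n$. Along these $n$, Lemma~\ref{lm:level}(ii) gives $\E T\le(1-\varepsilon+o(1))c_n\E q$, which contradicts budget balance. Since $\varepsilon$ is arbitrary, $p_n\ge(1-o(1))\rho(\gamma_n)$. Lemma~\ref{lm:regret}(ii) transfers the bound to $R_n$.

Conversely, apply (i) with $h=\bar\psi$ and $z_n=\zeta((1+\varepsilon)\gamma_n)$. Then $\E T\sim(1+\varepsilon)c_n\E q$, and both $p_n$ and $R_n$ are at most $(1+o(1))\rho((1+\varepsilon)\gamma_n)$. Letting $\varepsilon$ decrease to zero slowly enough with $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:cert}]
Integrating $-\Pi'(x)=\sum y_i\Pi_{-i}(x)$ over $[0,\theta]$ gives the identity. By independence, $\E[y_ig_i]=\E y_i\,\E g_i\le0$. Now take expectations in \eqref{eq:cert}.
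\end{proof}

When $q$ depends only on $\bm u$, the upper limit $v_i$ in \eqref{eq:pay} may be replaced by $u_i$. We use this in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
\emph{Budget.} For $x\in[0,\theta]$, each factor $1-xy_j$ is at least $1/2$. So $\Pi(x)$ is positive, and it is affine and nonincreasing in each $u_i$. Hence $q$ takes values in $[0,1]$, and it is nondecreasing and convex in each $u_i\in[0,K]$. Let $q_i=q(0,\bm u_{-i})$. By convexity,
\[
t_i\ge\tfrac12u_i(q-q_i).
\]

We verify \eqref{eq:cert} with $g_i=2cA_iq_i$ and $c'=c$. If $q=0$, then every $q_i=0$ and there is nothing to prove. If $q>0$, then $\Pi(\theta)<1/2$ and $8c\int_0^\theta\Pi<1$. Since $\Pi_{-i}\le2\Pi$, it follows that $2cA_i\le1/2$. Using $y_i\le u_i$,
\[
\sum y_ig_i=2cq\big(1-\Pi(\theta)\big)-\sum2cA_iy_i(q-q_i)\ge cq-\sum\tfrac12u_i(q-q_i)\ge cq-T .
\]
By Lemma~\ref{lm:cert}, the mechanism is $\mu$-robust.

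\emph{Welfare.} We treat the general case and measure money in units of $\bar\mu_n$. Since $c_n=o(\sqrt n)$, we have $\ell\to\infty$, $\theta\to0$, $K\to\infty$ and $K=o(\sqrt n)$. Also $c/\sqrt n=O(e^{-\ell^2})$. Let
\[
d=-\E y_i=(1-\E V_i)+\E(V_i-K)_+\ge0 .
\]
The first term is $O(n^{-1/2})$, and $K\,\E(V_i-K)_+\le\E[V_i^2\ind\{V_i>K\}]\to0$. Thus $Kd\to0$, and $n\theta d=2\ell^2Kd=o(\ell^2)$. Moreover, $\E y_i^2$ tends to a positive limit.

For $\theta\le1/2$, a report of zero contributes a factor of at most $2$ to $\Pi$. Since $\min\{1,4x\}\le2\sqrt x$,
\[
1-q(0,\bm V_{-i})\le2\sqrt{\Pi_{-i}(\theta)}+16c\int_0^\theta\Pi_{-i}(x)\,dx .
\]
We have $\E\Pi_{-i}(x)=(1+xd)^{n-1}\le e^{n\theta d}$. So the second term has expectation $O(\ell e^{-\ell^2+o(\ell^2)})$, which tends to zero. For the first term, use $\sqrt{1-x}\le1-x/2-x^2/16$ for $|x|\le1/2$ to get
\[
\E\sqrt{\Pi_{-i}(\theta)}\le\exp\Big((n-1)\Big(\frac{\theta d}2-\frac{\theta^2\E y_1^2}{16}\Big)\Big)=\exp\Big(-\ell^2\Big(\frac{\E y_1^2}{16}+o(1)\Big)\Big)\to0 .
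\]
Lemma~\ref{lm:regret}(i) now gives $R_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu=1$.

(i) By Theorem~\ref{thm:product}, we may assume that $1/n\le c\le\sqrt{nL}$ and $n\ge n_0$. Put $\epsilon=L^{-3/2}$. In this part, all implied constants are absolute, and $n_0$ is chosen so that the inequalities below hold. We prove the stronger statement that
\begin{equation}\label{eq:slack}
\E T\ge c'\,\E q,\qquad c'=(1+1/L)c,
\end{equation}
for all independent valuations with means at most $1$.

\emph{Step 1: monotonicity.} The statistic $B$ always lies in $[1,2n^2]$. For $B$ in this interval, write $\gamma=2\hat c\sqrt B/(B+n)$ and $z=\zeta(\gamma)$. Then $2/(3n^3)\le\gamma\le2\sqrt L$. We have $\phi(z)/\Phi(z)>-z$ for all $z$, and $\phi(z)/\Phi(z)\le e^{-z^2/2}$ for $z\ge0$. Hence
\[
|z|\le3\sqrt L .
\]
Next, $|d\log\gamma/dB|\le1/(2B)$ and $-d\log\gamma/dz=z+\phi(z)/\Phi(z)$. The last function is positive and continuous, and is asymptotic to $1/|z|$ as $z\to-\infty$ and to $z$ as $z\to\infty$. It is therefore at least $1/(C(1+|z|))$. It follows that $|dz/dB|\le C\sqrt L/B$, and so
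\begin{equation}\label{eq:alpha}
|\alpha'(B)|\le C\sqrt{L/B}.
\end{equation}
Since $|\partial B/\partial u_i|\le2K$ and $\sqrt B\ge KL^2$,
\begin{equation}\label{eq:slope}
\partial W/\partial u_i=1+O(\epsilon)\in[1/2,2].
\end{equation}
Thus $q$ and $q^\circ$ are nondecreasing, and changing one report moves $W$ by at most $2K$.

\emph{Step 2: estimates when $W\ge0$.} Define $A_i$ with $\theta=1/K$, and let $U=\sum u_i^2=Q+2S+n$. We claim that $W\ge0$ implies
\begin{equation}\label{eq:three}
\sum y_iA_i\ge1-\epsilon,\qquad U\ge n/2,\qquad QA_i\le(1+O(\epsilon))\frac{U}{2\hat c}.
\end{equation}

For $a\in[-1/K,1]$, we have $0\le1-a\le\exp(-a-(1-1/K)a^2/2)$. For $a\ge0$ this follows from the series for $\log(1-a)$. For $a<0$ it follows from $\log(1+|a|)\le|a|-a^2/2+|a|^3/3$. Apply this with $a=xy_j$, where $0\le x\le1/K$. Omitting one agent lowers $S$ by at most $K$ and $Q$ by at most $K^2$. So both $\Pi(x)$ and $\Pi_{-i}(x)$ are at most
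\[
\exp\Big(-x(S-K)-\frac{x^2}2\big(B-K^2L^4-K^2\big)\Big)\le\exp\Big(-x(S-KL^4)-\frac{x^2B}2\Big).
\]
Here we used $x^2\le x/K$ and $1+(L^4+1)/2\le L^4$. Since $W\ge0$ means $S-KL^4\ge-z\sqrt B$, both are at most $\exp(xz\sqrt B-x^2B/2)$.

At $x=1/K$, we have $x\sqrt B\ge L^2\ge4|z|$. Hence $\Pi(1/K)\le e^{-L^4/4}\le\epsilon$, and Lemma~\ref{lm:cert} gives the first claim. Integrating over $x$ gives
\[
A_i\le\int_0^\infty e^{xz\sqrt B-x^2B/2}\,dx=\frac{\Phi(z)}{\sqrt B\,\phi(z)}=\frac{B+n}{2\hat cB}.
\]
Because $Q\le B/(1-1/K)$, this yields $QA_i\le(1+O(\epsilon))(Q+n)/(2\hat c)$. Finally, $B\le Q+n$ implies $\sqrt B\le(B+n)/(2\sqrt n)\le(Q+n)/\sqrt n$. Together with $S\ge-3\sqrt{LB}$, this gives $U\ge(1-6\sqrt{L/n})(Q+n)$. The other two claims follow.

\emph{Step 3: the certificate.} Let $W_i$ be the value of $W$ when $u_i$ is replaced by $1$. Define
\[
\chi(x)=\min\Big\{1,\frac{(x-4K)_+}{s-8K}\Big\},\qquad\tilde c=\frac{c'}{1-\epsilon},\qquad g_i=\tilde c\,\chi(W_i)A_i .
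\]
Each $g_i$ is bounded and nonnegative, and does not depend on $u_i$. We check \eqref{eq:cert} in three cases.

\emph{Case 1: $W\le2K$.} Then $W_i\le4K$, so every $g_i=0$. If $W\le0$, then $q=0$ and \eqref{eq:cert} holds. Otherwise $q=W/s$. By \eqref{eq:slope}, halving $u_i$ lowers $W$ by at least $u_i/4$. Therefore
\[
t_i\ge\frac{u_i}2\big[q-q(u_i/2,\bm u_{-i})\big]\ge\frac{u_i}{2}\cdot\frac{\min\{W,u_i/4\}}{s}\ge\frac{q\,u_i^2}{16K}.
\]
Summing and using \eqref{eq:three} gives $T\ge qn/(32K)=q\sqrt nL^7/32\ge c'q$.

\emph{Case 2: $2K<W<s-2K$.} When one report is lowered, $W$ stays in $(0,s)$, where $q=W/s$. So \eqref{eq:pay} and \eqref{eq:slope} give $T\ge(1-O(\epsilon))U/(2s)$. By \eqref{eq:slope} and $K/s=L^{-2}$, we also have $|\chi(W)-\chi(W_i)|\le(1+O(\epsilon))|y_i|/s$. Using \eqref{eq:three},
\[
\sum y_ig_i\ge\tilde c\,\chi(W)\sum y_iA_i-(1+O(\epsilon))\frac{\tilde c}{s}\,Q\max_iA_i\ge-(1+O(\epsilon))\,\frac{\tilde c}{\hat c}\cdot\frac U{2s}.
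\]
Now $\tilde c/\hat c=1-2/L+O(\epsilon)$. Hence
\[
T+\sum y_ig_i\ge\frac U{2s}\Big(\frac2L-O(\epsilon)\Big)\ge\frac n{4sL}=\frac{\sqrt nL^4}{4}\ge c'q .
\]

\emph{Case 3: $W\ge s-2K$.} Then $W_i\ge s-4K$, so $\chi(W_i)=1$ for all $i$. By \eqref{eq:three}, $\sum y_ig_i\ge\tilde c(1-\epsilon)=c'\ge c'q$. Also $T\ge0$.

Lemma~\ref{lm:cert} now gives \eqref{eq:slack}.

\medskip
(ii) From here on, constants may depend on $F$ and on the cost sequence. We may assume $\eta\le1$. By \eqref{eq:cost}, the formulas of Definition~\ref{def:samt} apply for large $n$. The moment assumption gives $\E y_i=O(K^{-1-\eta})$ and $\E y_i^2=\sigma^2+O(K^{-\eta})$. Hence
\[
\E S=O(\sqrt nL^{-3}),\qquad\operatorname{Var}S=n\sigma^2\big(1+O(L^{-3})\big).
\]
Since $y_i^2\le K^2$, $\E y_i^4\le CK^2$ and $n/K^2=L^{14}$, Bernstein's inequality gives
\[
\Prob\big(|Q-\E Q|>nL^{-3}\big)\le2e^{-L^8/C}.
\]
Outside this event, $B=n\sigma^2(1+O(L^{-3}))$. Then \eqref{eq:alpha} gives
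\[
\alpha(B)=\alpha(n\sigma^2)+O(\sqrt nL^{-5/2}).
\]
Here $\alpha(n\sigma^2)=-z_n\sigma\sqrt n$, where $z_n=\zeta(\hat c/(\lambda\sqrt n))$ and $|z_n|\le3\sqrt L$.

Both $KL^4$ and $s+2K$ are $O(\sqrt nL^{-3})$. So for $0\le x\le s+2K$, and outside the exceptional event, $\{W<x\}$ lies between the two events
\[
\Big\{\frac{S-\E S}{\sqrt{\operatorname{Var}S}}<-z_n\pm CL^{-5/2}\Big\}.
\]
Apply Lemma~\ref{lm:cramer} with $\beta=O(L^{-7})$, and then \eqref{eq:shift}. The exceptional probability is negligible because $\Phi(-z_n)\ge1/n$ for large $n$. We obtain
\begin{equation}\label{eq:tail}
\Prob(W<x)=\Phi(-z_n)\big(1+O(L^{-2})\big)\qquad\text{uniformly for }0\le x\le s+2K .
\end{equation}
If $W\ge s+2K$, then $q(0,\bm V_{-i})=1$ for all $i$. By Lemma~\ref{lm:regret}(i), $R_n\le(1+o(1))\Phi(-z_n)$. Finally, $\Phi(-z_n)\sim\rho(c_n/(\lambda\sqrt n))$ because $\hat c\sim c_n$.

\medskip
(iii) DSIC and EPIR follow from Step 1. The regret bound follows from Lemma~\ref{lm:regret}(i), since $q^\circ\ge q$ for large $n$. By \eqref{eq:tail},
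\[
\E(q^\circ-q)\le\Prob(0\le W<s)=O\big(L^{-2}\Phi(-z_n)\big)=O\big(c_nL^{-2}/\sqrt n\big).
\]
The function $p\sqrt{\log(1/p)}$ is increasing near zero. So equality in \eqref{eq:myerson} and Lemma~\ref{lm:level}(i), applied to $q^\circ-q$, show that the two expected revenues differ by $O(c_nL^{-3/2})$. The two expected costs differ by $O(c_nL^{-2})$. By \eqref{eq:slack}, the expected budget of $q^\circ$ is at least
\[
(c_n/L)\,\E q-O(c_nL^{-3/2}).
\]
This is positive for large $n$, because \eqref{eq:cost} and \eqref{eq:tail} keep $\E q$ away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We perturb $F$ in the direction of the part of $\psi$ that is orthogonal to the valuation. Let
\[
k(v)=\psi(v)-\frac\lambda\sigma(v-\mu),\qquad f_\tau=(1+\tau k)f,\qquad0\le\tau\le n^{-1/4}.
\]
The function $k$ is bounded. It satisfies $\E k(V_i)=0$ and $\E[V_ik(V_i)]=\E V_i^2/2-\lambda\sigma=0$. For large $n$, each $f_\tau$ is therefore the density of some $F_\tau\in\D$ with mean $\mu$. Write $\E_\tau$ and $\psi_\tau$ for the corresponding expectation and virtual valuation. Since $1/f$ is bounded, $\psi_\tau=\psi+O(\tau)$ uniformly on $[0,\bar v]$.

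Let $P(\tau)=\E_\tau q$. Differentiating the product density gives
\[
P'(\tau)=\E_\tau\Big[q\sum\frac{k(V_i)}{1+\tau k(V_i)}\Big].
\]
Define $X_\tau=\psi_\tau-k/(1+\tau k)$. It has mean zero under $F_\tau$, and $X_\tau(v)=(\lambda/\sigma)(v-\mu)+O(\tau)$. Thus it is uniformly bounded, and its variance tends to $\lambda^2$ uniformly in $\tau\le n^{-1/4}$. Budget balance at $F_\tau$ and \eqref{eq:myerson} give
\begin{equation}\label{eq:ode}
P'(\tau)\ge c_nP(\tau)-\E_\tau\Big[q\sum X_\tau(V_i)\Big].
\end{equation}

Fix $\varepsilon\in(0,1)$ and let $\pi_n=\rho\big((1-\varepsilon)c_n/(\lambda\sqrt n)\big)$. Lemma~\ref{lm:level}(ii) applies along any sequence $\tau_n\le n^{-1/4}$, and hence uniformly in $\tau$. For large $n$, it bounds the last expectation in \eqref{eq:ode} by $(1-\varepsilon/2)c_nP(\tau)$ whenever $P(\tau)\ge1-\pi_n$. So, for every $\tau\in[0,n^{-1/4}]$,
\[
P(\tau)\ge1-\pi_n\quad\Longrightarrow\quad P'(\tau)\ge\tfrac\varepsilon2c_nP(\tau)>0 .
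\]

Suppose that $P(0)\ge1-\pi_n$. Then $P$ cannot fall below $1-\pi_n$ on this interval, and
\[
P(n^{-1/4})\ge(1-\pi_n)\exp\big(\varepsilon c_nn^{-1/4}/2\big).
\]
By \eqref{eq:cost}, $\pi_n$ is bounded away from one and is $O(c_n/\sqrt n)$. So $-\log(1-\pi_n)=O(c_n/\sqrt n)$, and the right side exceeds one for large $n$. This is impossible.

Hence $p_n>\pi_n$ for all large $n$. Since $\varepsilon$ is arbitrary, Lemma~\ref{lm:regret}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
(i) Let $\tau^*$ be the minimum in the statement. For $0\le\tau\le\tau^*$, define $F_\tau$ on $[0,\bar v]$ by
\[
1-F_\tau(v)=e^{\tau v}\big(1-F(v)\big).
\]
Its density is $f_\tau=e^{\tau v}(f-\tau(1-F))\ge\underline f/2$, so $F_\tau\in\D$. Its mean is at most $e^{\tau\bar v}\mu\le\bar\mu$. Moreover,
\[
\partial_\tau f_\tau=vf_\tau-(1-F_\tau)=\psi_\tau f_\tau,
\]
where the virtual valuation $\psi_\tau$ is uniformly bounded. With $P(\tau)=\E_\tau q$, inequality \eqref{eq:myerson} and budget balance give
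\[
P'(\tau)=\E_\tau\Big[q\sum\psi_\tau(V_i)\Big]\ge cP(\tau).
\]
Therefore $P(0)\le e^{-c\tau^*}P(\tau^*)\le e^{-c\tau^*}$.

(ii) Suppose that the mechanisms are asymptotically efficient. Then $p_n\to0$ by Lemma~\ref{lm:regret}(ii). Part (i) gives $c_n\tau_n^*\to0$. Since $\inf c_n>0$, this forces $\delta_n\to0$ and $\tau_n^*=(1+o(1))\delta_n/(\mu\bar v)$. So $c_n\delta_n\to0$. Next, suppose that $c_n\ge\kappa\sqrt n$ along a subsequence, for some $\kappa>0$. The mechanisms there are also budget balanced at cost $\kappa\sqrt n$. Theorem~\ref{thm:known}(ii) then keeps $p_n$ away from zero, a contradiction.

Conversely, let $m=\min\{n,\lfloor\delta_n^{-2}\rfloor\}$, with $m=n$ if $\delta_n=0$. The assumptions give $m\to\infty$, $c_n=o(\sqrt m)$ and $\delta_n\le m^{-1/2}$. For large $n$, run the product mechanism built from $\bar\mu_n$ on the first $m$ agents and ignore the others. This is $\bar\mu_n$-robust. The proof of Theorem~\ref{thm:product} shows that $\min_i\E q(0,\bm V_{-i})\to1$, and Lemma~\ref{lm:regret}(i) gives $R_n\to0$.

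(iii) We choose integers $2\le N_1<N_2<\cdots$ below. Put $x_0=1$. For $j\ge1$, put $x_j=N_j^{1/r}$ and $\pi_j=2^{-j}/N_j$, and let $\pi_0=1-\sum_{j\ge1}\pi_j$. We require $x_j\ge2x_{j-1}$. Let $F$ be the mixture of the uniform distributions on $[0,x_j]$ with weights $\pi_j$, and let $\mu$ be its mean. Then $\E V_i^r\le\sum\pi_jx_j^r\le2$.

For $j\ge2$, let $G_j$ be the normalized mixture of the components $0,\dots,j-1$. It lies in $\D$, with density at least $\pi_{j-1}/x_{j-1}$ on $[0,x_{j-1}]$. Its mean $\mu_j$ is at most $x_{j-1}/2$, and
\[
\mu-\mu_j=\sum_{l\ge j}\pi_l\Big(\frac{x_l}2-\mu_j\Big)\ge\frac{\pi_jx_j}4=2^{-j-2}N_j^{1/r-1}.
\]
Apply part (i) to $G_j$ with $\bar\mu=\mu$ and $n=N_j$. The provision probability under $G_j$ is at most $e^{-H_j}$, where
\[
H_j=N_j^a\min\Big\{\frac{\pi_{j-1}}{2x_{j-1}},\ \frac1{x_{j-1}}\log\Big(1+\frac{2^{-j-1}N_j^{1/r-1}}{x_{j-1}}\Big)\Big\}.
\]
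For fixed $N_{j-1}$, this tends to infinity with $N_j$, because $a>1-1/r$. Choose $N_j$ so large that $H_j\ge j$.

The laws of $N_j$ independent draws from $F$ and from $G_j$ differ in total variation by at most $N_j\sum_{l\ge j}\pi_l\le2^{1-j}$. So under $F$ and with $n=N_j$, we have $\E q\le e^{-j}+2^{1-j}\to0$.
\end{proof}

\end{document}
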